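\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,stmaryrd}
\usepackage[shortlabels]{enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\cS}{\mathcal{S}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\fB}{\mathfrak{B}}
\newcommand{\Set}{\mathsf{Set}}
\newcommand{\Loc}{\mathsf{Loc}}
\newcommand{\Mnd}{\mathsf{Mnd}}
\newcommand{\LocRetro}{\mathsf{LocRetro}}
\newcommand{\Amp}{\mathsf{AmpLocRetro}}
\newcommand{\StMnd}{\mathsf{StoneMnd}}
\newcommand{\LB}{\mathsf{LB}}
\newcommand{\Idl}{\mathsf{Idl}}
\newcommand{\op}{\mathsf{op}}
\newcommand{\id}{\mathsf{id}}
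\newcommand{\deno}[1]{\llbracket #1\rrbracket}
\newcommand{\gen}[1]{\langle #1\rangle}
\newcommand{\bind}{\mathbin{>\mkern-6.8mu>\mkern-6.9mu=}}
\newcommand{\rskip}{\mathbin{>\mkern-6.9mu>}}
\newcommand{\app}{\mathbin{\triangleright}}
\DeclareMathOperator{\return}{\mathsf{return}}

\title{Stone Duality for Monads on a Topos}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Garner, Renata and Wu constructed an idempotent adjunction between ranked monads on $\Set$ and localic categories, whose fixed points are the hyperaffine-unary monads and the ample localic categories. We drop the rank and replace $\Set$ by a topos.
(i)~Over any Grothendieck topos the adjunction exists for all strong monads, and its left adjoint classifies localic comodels.
(ii)~Over any elementary topos, ample localic categories are dual to those hyperaffine-unary monads whose hyperaffine part is left exact and generated by partitions.
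(iii)~The adjunction is idempotent, with the ample categories as its fixed points, if and only if the topos is Boolean. In that case the dual monads are all the hyperaffine-unary ones, subject to a condition on constants which is already needed over $\Set$.
Thus the whole theorem holds for nominal sets, while for sheaves on the real line even idempotence fails.
\end{abstract}

\section{Introduction}

A computational effect can be specified by the equations its programs satisfy, that is, by a monad \cite{Moggi,PP}. It can often also be specified by a machine on which those programs run. Garner, Renata and Wu \cite{GRW} connect the two descriptions. To a ranked monad $T$ on $\Set$ they attach a category $\LB T$ internal to locales, whose objects are machine states and whose arrows are state changes. To a localic category $C$ they attach a monad $\Gamma C$, in which a program continuously assigns to each state an output and an arrow leaving that state. Their main theorem says that $\LB\dashv\Gamma$ is an idempotent adjunction, and that it restricts to a duality between \emph{hyperaffine-unary} monads and \emph{ample} localic categories.

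Many effects do not live on $\Set$. Names are modelled in nominal sets \cite{Pitts}, local store in presheaves \cite{PP}, and computability in realizability toposes. The passage to other base categories is left open in \cite{GRW}. We carry it out for toposes, and determine exactly when the whole theorem survives.

Reading the constructions of \cite{GRW} in the internal logic is not enough. Those constructions observe a program through Boolean tests on its result, which needs decidable equality. They extend a partial transition by the identity outside its domain, which needs complements. They also refine covers by partitions, which uses choice. For the adjunction, all of this can be avoided. We observe programs through $\Omega$-valued tests, and we obtain the transitions as germs of the monoid $T1$ modulo a least congruence. No bound on arities is needed.

\begin{quote}
\textbf{Theorem \ref{thm:adjunction}.} For every Grothendieck topos $\cS$ there is an adjunction
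\[\LB\colon\Mnd(\cS)\rightleftarrows\LocRetro(\cS)^\op\colon\Gamma,\qquad \LB\dashv\Gamma,\]
where $\Mnd(\cS)$ is the category of all strong monads on $\cS$.
\end{quote}

For the duality, complements do matter. We give a choice-free definition of ampleness, which over $\Set$ agrees with that of \cite{GRW}. We then identify the dual monads by conditions internal to the monad, and call them \emph{Stone monads} (definition~\ref{def:stone}). This part needs neither infinite colimits nor a natural numbers object.

\begin{quote}
\textbf{Theorem \ref{thm:duality}.} For every elementary topos $\cS$, the functor $\Gamma$ restricts to an equivalence $\Amp(\cS)^\op\simeq\StMnd(\cS)$.
\end{quote}

One would like this equivalence to be the equivalence of fixed points of an idempotent adjunction, over every Grothendieck topos. That statement is false, and our third result gives its exact range.

\begin{quote}
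\textbf{Theorems \ref{thm:boolean} and \ref{thm:converse}.} The adjunction is idempotent with the ample categories as its fixed points if and only if $\cS$ is Boolean. In that case the fixed monads are exactly the proper hyperaffine-unary monads.
\end{quote}

Here \emph{proper} means that if $\return 0=\return 1$ then the monad has a constant. Over $\Set$ this excludes one degenerate monad, which must also be excluded from the statement in \cite{GRW} (remark~\ref{rem:set}). With that correction, their localic theorem is the case of $\cS=\Set$ and ranked $T$. Outside the Boolean case one cannot in general rescue it by describing the fixed points differently, because idempotence alone forces De Morgan's law for subterminal objects (theorem~\ref{thm:demorgan}). What remains true over every Grothendieck topos is that $\LB T$ is ample whenever $T$ is generated by operations of decidable arity (proposition~\ref{prop:decidable}).

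\medskip
\noindent\textbf{Related and Future Work.}
The closest work is \cite{GRW}. Our presentation of the locale of states is theirs with $T2$ replaced by $T\Omega$, and the functor $\Gamma$ and the unit are given by their formulas. The behaviour category itself goes back to Garner \cite{Cosem}. Hyperaffine-unary theories, their description by a Boolean algebra and a monoid acting on each other, and their link with ample categories are due to Garner \cite{CCV1,CCV2}, building on Johnstone \cite{Collapsed}, Bergman \cite{Bergman}, and Cockett and Garner \cite{CG}. Lawson \cite{Lawson} has recently recast the finitary case in terms of semigroup actions. These results concern theories over $\Set$. Left exact monads on toposes were studied by Johnstone \cite{Cartesian}, to whom their link with strongly zero-dimensional locales is due. Our proposition~\ref{prop:rep} follows that idea and Bergman's representation of $B$-sets as sheaves. Categories of germs are adapted from the theory of \'etale groupoids \cite{Paterson}.

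It is also asked in \cite{GRW} whether $\LB T$ can be explained as a universal interacting comonad in the sense of \cite{KRU}. Corollary~\ref{cor:comodels} gives such a comonad on locales.

Two questions remain. We do not classify the toposes over which the adjunction is merely idempotent: being Boolean is sufficient, and De Morgan's law for subterminals is necessary. Nor do we describe the non-ample fixed points, which exist over every non-Boolean base.

\section{Preliminaries, and Localic Categories in a Topos}

Let $\cS$ be an elementary topos. We argue in its internal logic, without choice or excluded middle. A \emph{set} is an object of $\cS$. Subsets and functions are elements of power objects and exponentials, and may depend on parameters. We write $\chi_P\colon A\to\Omega$ for the characteristic function of a subset $P\subseteq A$.

\subsection{Monads}

All monads are strong, as is automatic over $\Set$. Thus a \emph{monad} consists of objects $TA$ and maps $\return\colon A\to TA$ and ${\bind}\colon TA\times (TA')^A\to TA'$ such that
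\[\return a\bind u=u(a),\qquad t\bind\return=t,\qquad (t\bind u)\bind v=t\bind\lambda a.\,(u(a)\bind v).\]
A \emph{monad map} is a family of maps preserving $\return$ and $\bind$. These form the category $\Mnd(\cS)$. We put $t\rskip s=t\bind\lambda a.\,s$. The set $T1$ is a monoid with $mn=m\rskip n$ and $1=\return *$. The \emph{effect} of $t\in TA$ is $|t|=t\rskip\return *\in T1$, so that $t\rskip s=|t|\rskip s$.

Strength allows us to form $Tg$ when the function $g$ depends on parameters. It does not allow us to apply $T$ to a subset depending on parameters, and we shall only apply it to objects of $\cS$.

\subsection{Locales}

We use the constructive theory of locales \cite{JT}, \cite[C1]{Elephant}, including presentations of frames by generators and relations. The frame of a locale $X$ is $\cO X$. A map $f$ has inverse image $f^*$, with right adjoint $f_*$. The maps between two locales form a set. Formulas involving points refer to generalized points. For $\psi\in\Omega$ we put $\deno\psi=\bigvee\{\top\mid\psi\}\in\cO X$.

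Maps of locales glue along open covers. For $f,g\colon X\to Y$ there is a largest open $\deno{f=g}$ on which they agree. We have $U\le\deno{f=g}$ iff $U\wedge f^*V=U\wedge g^*V$ for all $V$ in a generating family of $\cO Y$.

We identify a set $A$ with its discrete locale. A map $h\colon X\to A$ is then a family of opens $[h=a]$ with
\begin{equation}\label{eq:discrete}
\textstyle\bigvee_a[h=a]=\top,\qquad [h=a]\wedge[h=a']\le\deno{a=a'}.
\end{equation}
Write $H_XA$ for the set of these maps. The functor $H_X$ is left exact. Meeting $[h=a]$ with a cover $(U_{a'})_{a'\in A}$ and using \eqref{eq:discrete} shows that
\begin{equation}\label{eq:compare}
\text{if $\textstyle\bigvee_aU_a=\top$ and $U_a\le[h=a]$ for all $a$, then $U_a=[h=a]$ for all $a$.}
\end{equation}

An \emph{equality over $X$} on a set $N$ is a symmetric function $e\colon N\times N\to\cO X$ with $e(m,m)=\top$ and $e(l,m)\wedge e(m,n)\le e(l,n)$. Gluing $N$ copies of $X$ along the opens $e(m,n)$ gives a local homeomorphism $E(N,e)\to X$ with sections $\hat m$ for $m\in N$. We use the following standard facts \cite{FS}, \cite[C1.3]{Elephant}.
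\begin{enumerate}[(E1),itemsep=0pt]
\item The $\hat m$ are open embeddings which cover $E(N,e)$, and $\hat m$ meets $\hat n$ on $\deno{\hat m=\hat n}=e(m,n)$. So a map $E(N,e)\to Z$ is a family $g_m\colon X\to Z$ with $e(m,n)\le\deno{g_m=g_n}$. For any section $s$, the opens $\deno{s=\hat m}$ cover $X$.
\item The pullback of $E(N,e)$ along $f\colon Y\to X$ is $E(N,f^*e)$.
\item A local homeomorphism covered by sections $(s_m)_{m\in N}$ is isomorphic to $E(N,e)$, where $e(m,n)=\deno{s_m=s_n}$.
\end{enumerate}

\subsection{The Monad of Sections}

A \emph{localic category} $C$ is a category internal to locales. We write $\sigma,\tau\colon C_1\to C_0$ for its source and target, and $g;g'$ for composition in diagrammatic order. A \emph{retrofunctor} $F\colon D\rightsquigarrow C$ \cite{Aguiar,Clarke} consists of maps $F_0\colon D_0\to C_0$ and $F_1\colon D_0\times_{C_0}C_1\to D_1$, the pullback being taken along $\sigma$. Writing $y'=\tau F_1(y,g)$, the axioms are
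\[\sigma F_1(y,g)=y,\quad F_0y'=\tau g,\quad F_1(y,\id)=\id,\quad F_1(y,g;g')=F_1(y,g);F_1(y',g').\]
These form the category $\LocRetro(\cS)$. If $F$ is invertible then $F_0$ and $F_1$ are invertible, so $F$ identifies the two source maps.

The sections of $\sigma$ form a monoid $M_C$, which acts on $C_0$ on the right:
\[x\cdot m=\tau(m(x)),\qquad (mn)(x)=m(x);n(x\cdot m).\]
For any right action of a monoid on a locale, $m^*$ denotes the inverse image of $-\cdot m$.

\begin{definition}[\cite{GRW}]
The monad $\Gamma C$ has $\Gamma C(A)=H_{C_0}A\times M_C$ and $\return a=(\mathsf{const}_a,1)$. If $u(a)=(k_a,n_a)$, then $(h,m)\bind u$ is the pair that agrees on each open $[h=a]$ with $(k_a(-\cdot m),\,mn_a)$. A retrofunctor $F\colon D\rightsquigarrow C$ induces the monad map
\[\Gamma F\colon\Gamma C\to\Gamma D,\qquad (h,m)\mapsto\bigl(hF_0,\ \lambda y.\,F_1(y,m(F_0y))\bigr).\]
\end{definition}

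The pairs glue by \eqref{eq:discrete}, and the monad laws can be checked on these covers. Note that $|(h,m)|=m$. The pairs $(h,1)$ form a submonad, which we identify with $H_{C_0}$.

\subsection{Categories of Germs}

All the categories we construct come from monoid actions.

\begin{definition}
Let a monoid $N$ act on a locale $X$. A \emph{congruence} is an equality $e$ on $N$ over $X$ such that
\[\text{(C1)}\quad e(m,n)\le\deno{(-\cdot m)=(-\cdot n)},\qquad\quad\text{(C2)}\quad e(m,m')\wedge m^*e(n,n')\le e(mn,m'n').\]
An \emph{equivariant pair} on a localic category $D$ consists of a map $f\colon D_0\to X$ and a monoid homomorphism $\theta\colon N\to M_D$ with $f(y\cdot\theta m)=f(y)\cdot m$.
\end{definition}

\begin{lemma}\label{lem:germs}
Let $N$ act on $X$.
\begin{enumerate}[(i),itemsep=0pt]
\item For each congruence $e$ there is a localic category $G(N,X,e)$ with source map $E(N,e)\to X$, in which $m\mapsto\hat m$ is a monoid homomorphism and $x\cdot\hat m=x\cdot m$.
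\item Retrofunctors $F\colon D\rightsquigarrow G(N,X,e)$ correspond bijectively to equivariant pairs $(f,\theta)$ with $f^*e(m,n)\le\deno{\theta m=\theta n}$. Under this correspondence $\Gamma F(h,\hat m)=(hf,\theta m)$.
\item The function $a(m,n)=\deno{(-\cdot m)=(-\cdot n)}$ is a congruence. So is the \emph{kernel} $a(m,n)\wedge f_*\deno{\theta m=\theta n}$ of any equivariant pair, and so is the meet of any inhabited set of congruences.
\end{enumerate}
\end{lemma}

The proof is in appendix~\ref{app:germs}.

\section{The Localic Behaviour Category}

In this section and the next, $\cS$ is a Grothendieck topos and $T$ is any monad on it.

\subsection{The Locale of States}

A state should decide which value each computation returns. Since equality of values need not be decidable, the basic observations are computations returning a truth value.

\begin{definition}\label{def:LB0}
The frame of $\LB_0T$ has a generator $[p]$ for each $p\in T\Omega$. For $t\in TA$ and $a\in A$, write $[t\mapsto a]$ for the generator $[t\bind\lambda a'.\return(a'=a)]$. The relations, for every object $A$ and all $t\in TA$, $a,a'\in A$, $u\colon A\to T\Omega$ and $m\in T1$, are
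\begin{gather}
\textstyle\bigvee_a[t\mapsto a]=\top,\qquad[t\mapsto a]\wedge[t\mapsto a']\le\deno{a=a'},\tag{B1}\\
[m\rskip\return\top]=\top,\tag{B2}\\
[t\mapsto a]\wedge[t\bind u]=[t\mapsto a]\wedge[t\rskip u(a)].\tag{B3}
\end{gather}
\end{definition}

\begin{remark}\label{rem:size}
There is a proper class of objects $A$, but this causes no difficulty. Let $L$ be the free frame on $T\Omega$. For each $A$, the relations form a subobject of $L\times L$. These subobjects belong to a small complete lattice, and we impose their union. Unions are stable under pullback, so a frame map out of $L$, possibly with parameters, respects the union iff it respects the relations for each $A$. This argument, used once more below, is our only use of the hypothesis that $\cS$ is a Grothendieck topos.
\end{remark}

Note that $[p]=[p\mapsto\top]$. By (B1), each $t\in TA$ defines a map $\gen t\colon\LB_0T\to A$ with $[\gen t=a]=[t\mapsto a]$. Prefixing every computation in a relation by $m\rskip(-)$ yields another relation. Hence
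\[m^*[p]=[m\rskip p]\]
defines a right action of $T1$ on $\LB_0T$, and $m^*[t\mapsto a]=[m\rskip t\mapsto a]$.

\subsection{The Locale of Transitions}

On the states where $t$ returns $a$, the computations $t\bind u$ and $t\rskip u(a)$ should make the same transition. So we ask of a congruence $e$ on $T1$ over $\LB_0T$ that
\begin{equation}
[t\mapsto a]\le e\bigl(t\bind u,\ t\rskip u(a)\bigr)\tag{B4}
\end{equation}
for every object $A$ and all $t\in TA$, $a\in A$ and $u\colon A\to T1$. As in remark~\ref{rem:size}, this is a single internal condition on $e$. The congruence $\deno{(-\cdot m)=(-\cdot n)}$ satisfies it, by (B3) applied to the functions $\lambda a.\,u(a)\rskip p$ for $p\in T\Omega$. By lemma~\ref{lem:germs}(iii), there is therefore a least congruence $e_T$ satisfying (B4).

\begin{definition}
The \emph{localic behaviour category} of $T$ is $\LB T=G(T1,\LB_0T,e_T)$.
\end{definition}

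\section{The Stone Adjunction over a Grothendieck Topos}

\begin{theorem}\label{thm:adjunction}
The formula $\eta_T(t)=(\gen t,\widehat{|t|})$ defines a monad map $T\to\Gamma\LB T$. For every localic category $D$ and monad map $\varphi\colon T\to\Gamma D$, there is a unique $F\colon D\rightsquigarrow\LB T$ with $\Gamma F\circ\eta_T=\varphi$. Hence $\LB$ extends to a left adjoint of $\Gamma\colon\LocRetro(\cS)^\op\to\Mnd(\cS)$.
\end{theorem}

\begin{proof}
By (B2) we have $[\return a\mapsto a]=\top$, so $\eta_T$ preserves $\return$. Let $t\in TA$ and $u\colon A\to TA'$. By (B3),
\begin{equation}\label{eq:bind}
[t\mapsto a]\wedge[t\bind u\mapsto a']=[t\mapsto a]\wedge|t|^*[u(a)\mapsto a'].
\end{equation}
By (B4) applied to $\lambda a.\,|u(a)|$, we have $[t\mapsto a]\le e_T(|t\bind u|,|t|\,|u(a)|)$. So $\eta_T(t\bind u)$ and $\eta_T(t)\bind\eta_Tu$ agree on each $[t\mapsto a]$, and are equal.

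Now let $\varphi\colon T\to\Gamma D$ be a monad map. Its component at $1$ is a monoid homomorphism $\theta\colon T1\to M_D$. As $\varphi$ preserves effects, $\varphi(t)=(\beta_t,\theta|t|)$ for some $\beta_t\colon D_0\to A$. We claim that
\[f^*[p]=[\beta_p=\top]\]
defines a map $f\colon D_0\to\LB_0T$. Naturality of $\varphi$ gives $f^*[t\mapsto a]=[\beta_t=a]$, so (B1) is respected. The definition of $\Gamma D$ gives two further facts:
\begin{enumerate}[(a),itemsep=0pt]
\item $\beta_{m\rskip t}=\beta_t(-\cdot\theta m)$;
\item $\varphi(t\bind u)$ and $\varphi(t\rskip u(a))$ agree on $[\beta_t=a]$.
\end{enumerate}
By (a), relation (B2) is respected. By the first components in (b), so is (B3). This proves the claim, and (a) shows that $(f,\theta)$ is equivariant.

By the second components in (b), the kernel of $(f,\theta)$ satisfies (B4), and so lies above $e_T$. Thus $f^*e_T(m,n)\le\deno{\theta m=\theta n}$. Lemma~\ref{lem:germs}(ii) gives a retrofunctor $F$ with
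\[\Gamma F(\eta_Tt)=(\gen tf,\theta|t|)=\varphi(t).\]
This equation determines $\theta$ on taking $t\in T1$, and $f$ on taking $t\in T\Omega$. So $F$ is unique.
\end{proof}

We write $\varepsilon_C\colon C\rightsquigarrow\LB\Gamma C$ for the counit. A monad or localic category is \emph{fixed} if its unit or counit is invertible. Over $\Set$ every $\Gamma D$ is ranked, so for ranked $T$ our $\LB T$ has the same universal property as that of \cite{GRW}, and the two agree.

A \emph{localic comodel} of $T$ is a locale $W$ together with maps $TA\to\Loc(W,A\times W)$ respecting $\return$ and $\bind$. Equivalently, it is a monad map $T\to\Gamma(\nabla W)$, where $\nabla W$ has objects $W$ and arrows $W\times W$. A comodel map is a map of locales commuting with the interpretation of every computation.

\begin{corollary}\label{cor:comodels}
The category of localic comodels of $T$ is isomorphic, over $\Loc$, to the category of right actions of $\LB T$ on locales. Its terminal object is $\LB_0T$, and it is the category of coalgebras for a comonad $T^\circ$ on $\Loc$.
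\end{corollary}

The proof is in appendix~\ref{app:comodels}. It follows that, for any comonad $K$ on $\Loc$, comonad maps $K\to T^\circ$ correspond to functors over $\Loc$ from $K$-coalgebras to $T$-comodels. This is the universal property of the Sweedler dual \cite{KRU,Cosem}, stated in terms of comodels.

\section{The Stone Duality over an Elementary Topos}

In this section $\cS$ is again any elementary topos.

\subsection{Ample Localic Categories}

Let $B$ be a Boolean algebra and $\cJ$ a set of subsets of $B$. A \emph{$\cJ$-ideal} is a lattice ideal $I\subseteq B$ such that $c\in I$ whenever there is $P\in\cJ$ with $c\wedge b\in I$ for all $b\in P$. The $\cJ$-ideals form the frame $\Idl_\cJ B$ presented by the lattice $B$ and the relations $\bigvee P=\top$ for $P\in\cJ$ \cite[II~2.11]{Stone}. We write $\gen b$ for the least $\cJ$-ideal containing $b$.

\begin{definition}
A \emph{partition} of a locale $X$ is a subset $P\subseteq\cO X$ with join $\top$, any two members of which are equal or disjoint. Its members belong to the Boolean algebra $\fB X$ of complemented opens. We call $X$ \emph{strongly zero-dimensional} if the join map $\Idl_\cJ\fB X\to\cO X$ is invertible, where $\cJ$ is the set of all partitions. A localic category $C$ is \emph{ample} if $C_0$ is strongly zero-dimensional and $\sigma$ is a local homeomorphism. These form the full subcategory $\Amp(\cS)$.
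\end{definition}

\begin{example}\label{ex:szd}
A locale $X$ is strongly zero-dimensional iff $\fB X$ is a base and every $\cJ$-ideal with join $\top$ contains $\top$. Indeed, if $I$ is a $\cJ$-ideal and $b\le\bigvee I$, then $\{c\mid b\wedge c\in I\}$ is a $\cJ$-ideal with join $\top$. So Stone locales are strongly zero-dimensional, and so are sets with decidable equality.

Over $\Set$ we recover the condition of \cite{GRW}, that $\fB X$ is a base and every cover is refined by a partition. That condition clearly implies ours. Conversely, fix a cover. By choice, the complemented opens that are disjoint joins of opens subordinate to it form a $\cJ$-ideal, and this ideal has join $\top$.
\end{example}

We identify $\fB X$ with $H_X2$. For $b\in T2$ and $t,s\in TA$, write $b(t,s)$ for the computation that runs $b$, and then runs $t$ if the result is $1$ and $s$ otherwise. A partition $P$ of $X$ defines $p\in H_X(\fB X)$ by $[p=b]=b\wedge\deno{b\in P}$, and this element satisfies
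\begin{equation}\label{eq:selector}
p\bind\lambda b.\return(b\in P)=\return\top,\qquad p\bind\lambda b.\,b=\return 1.
\end{equation}
In words, $p$ selects a member of $P$ that is currently true.

\begin{lemma}\label{lem:locale}
If $X$ is strongly zero-dimensional, then each monad map $\varphi\colon H_X\to H_Y$ has the form $h\mapsto hf$ for a unique $f\colon Y\to X$. The map $\varphi$ may depend on parameters.
\end{lemma}

\begin{proof}
The component $\fB X\to\fB Y$ of $\varphi$ is a Boolean homomorphism. Let $P$ be a partition. Applying $\varphi$ to \eqref{eq:selector} gives $\bigvee_{b\in P}[\varphi p=b]=\top$ and $[\varphi p=b]\le\varphi b$. So $\bigvee_{b\in P}\varphi b=\top$, and there is a unique $f$ with $f^*b=\varphi b$ for all $b\in\fB X$.

If $b\le[h=a]$ then $h=b(\return a,h)$, and applying $\varphi$ gives $\varphi b\le[\varphi h=a]$. Taking the join over all such $b$ gives $f^*[h=a]\le[\varphi h=a]$. So $\varphi h=hf$ by \eqref{eq:compare}.
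\end{proof}

\begin{proposition}\label{prop:ff}
If $C$ is ample, then $\Gamma\colon\LocRetro(D,C)\to\Mnd(\Gamma C,\Gamma D)$ is bijective for every localic category $D$.
\end{proposition}

\begin{proof}
The locale $C_1$ is covered by local sections over complemented opens. Each of these extends to a global section by taking identities on the complement. By (E3), $C\cong G(M_C,C_0,e)$ with $e(m,n)=\deno{m=n}$.

Let $\varphi\colon\Gamma C\to\Gamma D$ be a monad map, with component $\theta\colon M_C\to M_D$ at $1$. As $\varphi$ preserves effects, it restricts to a monad map $H_{C_0}\to H_{D_0}$, which is induced by a unique $f\colon D_0\to C_0$. Since $(h,m)=(h,1)\bind\lambda a.\,m\rskip\return a$, we have $\varphi(h,m)=(hf,\theta m)$.

For $b\in\fB C_0$, applying $\varphi$ to $m\rskip(b,1)=(m^*b,m)$ gives $(\theta m)^*f^*b=f^*m^*b$. So $(f,\theta)$ is equivariant. If $b\le e(m,n)$ then $n=b(m,n)$, and applying $\varphi$ gives $f^*b\le\deno{\theta m=\theta n}$. Hence $f^*e(m,n)\le\deno{\theta m=\theta n}$. By lemma~\ref{lem:germs}(ii), $\varphi=\Gamma F$ for exactly one $F$.
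\end{proof}

\subsection{Stone Monads}

\begin{definition}[\cite{CCV1}]
A computation $h\in TA$ is \emph{hyperaffine} if $|h|=1$ and
\[h\bind\lambda a.\,h\bind\lambda a'.\return(a,a')=h\bind\lambda a.\return(a,a).\]
The monad $T$ is \emph{hyperaffine-unary} if for each $t\in TA$ there is a unique hyperaffine $\bar t\in TA$ with $t=\bar t\bind\lambda a.\,t\rskip\return a$.
\end{definition}

The next lemma is a constructive form of results in \cite{CCV1}. Its proof is in appendix~\ref{app:hu}.

\begin{lemma}\label{lem:hu}
Let $T$ be hyperaffine-unary, and put $HA=\{t\in TA: |t|=1\}$ and $M=T1$.
\begin{enumerate}[(i),itemsep=0pt]
\item $H$ is a submonad consisting of the hyperaffine computations. It is commutative and preserves finite products.
\item The map $HA\times M\to TA$ sending $(h,m)$ to $h\otimes m=h\bind\lambda a.\,m\rskip\return a$ is an isomorphism of $H$-algebras.
\item For each $m\in M$ there is a monad map $h\mapsto{}^mh$ from $H$ to $H$ with $m\rskip(h\otimes n)={}^mh\otimes mn$. We have ${}^1h=h$ and ${}^{mn}h={}^m({}^nh)$.
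\end{enumerate}
\end{lemma}

We call $H$ the \emph{hyperaffine part} of $T$. By (i), $B=H2$ is a Boolean algebra. For an $H$-algebra $(N,\alpha)$, an element $h\in HA$ and a function $u\colon A\to N$, put $h\app u=\alpha(Hu(h))$. The case $A=2$ gives operations $b(m,n)$ on $N$. These satisfy every identity valid for if-then-else, because tests may be reordered, repeated and discarded. Put
\[m\equiv_bn\iff b(m,n)=n.\]
The following are then equational consequences \cite{Bergman}, \cite[\S3]{CCV1}. Each $\equiv_b$ is an equivalence relation preserved by homomorphisms, and $\equiv_\top$ is equality. The set $\{b\mid m\equiv_bn\}$ is an ideal. Finally, $b(m,n)\equiv_bm$ and $b(m,n)\equiv_{\neg b}n$.

Suppose now that $H$ is left exact. A \emph{partition of $H$} is a subset $P\subseteq B$, any two members of which are equal or disjoint, for which some $p\in HB$ satisfies \eqref{eq:selector}. We call $p$ a \emph{selector}. Left exactness lets us apply $p$ to functions defined only on $P$.

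\begin{lemma}\label{lem:patch}
Let $P$ be a partition of $H$ with selector $p$, and let $N$ be an $H$-algebra. The operation $p\app u$ is defined for all $u\colon P\to N$, compatibly with restriction of functions $B\to N$. Moreover:
\begin{enumerate}[(i),itemsep=0pt]
\item $p\app u\equiv_bu(b)$ for all $b\in P$;
\item if $m\equiv_{c\wedge b}n$ for all $b\in P$, then $m\equiv_cn$.
\end{enumerate}
\end{lemma}

The construction and proof are in appendix~\ref{app:patch}. By (i) and (ii), $p\app u$ is the unique element agreeing with $u(b)$ on each $b\in P$. It is a case statement indexed by $P$.

\begin{definition}\label{def:stone}
A \emph{Stone monad} is a hyperaffine-unary monad whose hyperaffine part $H$ is left exact and \emph{generated by partitions}. The latter means that, for each $A$, no proper subobject of $HA$ contains every $\return a$ and is closed under the operations $b(-,-)$ and $p\app(-)$, for $b\in B$ and selectors $p$. These monads form the full subcategory $\StMnd(\cS)$.
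\end{definition}

\subsection{The Duality}

The main step is to represent every $H$-algebra by a sheaf. We cannot distinguish empty algebras from inhabited ones, or choose local representatives. We handle the first problem with partitions of the form $\{\top\mid\psi\}$, and the second by making representatives unique. The details are in appendix~\ref{app:rep}.

\begin{proposition}\label{prop:rep}
Let $H$ be the hyperaffine part of a Stone monad, $\cJ$ its set of partitions, and $X$ the locale with $\cO X=\Idl_\cJ B$. For an $H$-algebra $N$, put $e_N(m,n)=\{b\mid m\equiv_bn\}$.
\begin{enumerate}[(i),itemsep=0pt]
\item $e_N$ is an equality over $X$, and $m\mapsto\hat m$ is a bijection from $N$ to the sections of $E(N,e_N)$.
\item There is an isomorphism of monads $H\cong H_X$, given by $[h=a]=e_{HA}(h,\return a)$. For $u\colon A\to N$ we have $[h=a]\le e_N(h\app u,u(a))$.
\item $X$ is strongly zero-dimensional, and $B\cong\fB X$ via $b\mapsto[b=1]=\gen b$.
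\end{enumerate}
\end{proposition}

\begin{theorem}\label{thm:duality}
For every elementary topos, $\Gamma$ restricts to an equivalence $\Amp(\cS)^\op\simeq\StMnd(\cS)$.
\end{theorem}

\begin{proof}
The monad of an ample category is a Stone monad, as we check in appendix~\ref{app:stone}. The restriction of $\Gamma$ is fully faithful by proposition~\ref{prop:ff}. It remains to represent a Stone monad $T$.

Take $H$, $M$, $B$ and $X$ as above. Identify $H$ with $H_X$ and $B$ with $\fB X$. By lemmas \ref{lem:hu}(iii) and \ref{lem:locale}, there is a unique action of $M$ on $X$ with ${}^mh=h(-\cdot m)$. We claim that $e=e_M$ is a congruence.

Suppose $m\equiv_bn$, and let $c\in B$. The map $(-)\rskip c$ is a homomorphism of $H$-algebras, so $m\rskip c\equiv_bn\rskip c$. Lemma~\ref{lem:hu}(ii) gives ${}^mc\equiv_b{}^nc$, that is, $b\wedge m^*c=b\wedge n^*c$. This proves (C1).

Right multiplication is also a homomorphism, so $e(m,m')\le e(mn',m'n')$. If $n\equiv_cn'$, then
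\[mn'=m\rskip c(n,n')=({}^mc)(mn,mn').\]
Hence $m^*e(n,n')\le e(mn,mn')$, and (C2) follows by transitivity.

So $C=G(M,X,e)$ is an ample category. By lemma~\ref{lem:hu}(ii) and proposition~\ref{prop:rep}, the map $h\otimes m\mapsto(h,\hat m)$ is a bijection $TA\to\Gamma C(A)$, and it preserves $\return$. If $u(a)=k_a\otimes n_a$, then lemma~\ref{lem:hu} gives
\[(h\otimes m)\bind u=h\bind\lambda a.\,({}^mk_a\otimes mn_a)=(h\app\lambda a.\,{}^mk_a)\otimes(h\app\lambda a.\,mn_a).\]
By proposition~\ref{prop:rep}(ii), the image of this element agrees on $[h=a]$ with $(k_a(-\cdot m),\hat m\hat n_a)$. So $\bind$ is preserved, and $T\cong\Gamma C$.
\end{proof}

\section{The Fixed Points of the Adjunction}

We now compare the duality with the adjunction. Except in proposition~\ref{prop:proper}, $\cS$ is a Grothendieck topos. By proposition~\ref{prop:ff} and the Yoneda lemma, \emph{every ample category is fixed}. By theorem~\ref{thm:duality} and a triangle identity, \emph{every Stone monad is fixed}. The question is whether there are other fixed points.

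\subsection{Decidable Arities and Boolean Toposes}

Say that $T$ has \emph{decidable arities} if no proper submonad contains $TI$ for every object $I$ with decidable equality. This includes every monad generated by operations of finite arity.

\begin{proposition}\label{prop:decidable}
If $T$ has decidable arities, then $\LB T$ is ample. Consequently $\eta_T$ is the reflection of $T$ into Stone monads.
\end{proposition}

Call a monad \emph{proper} if it satisfies the internal statement: if $\return0=\return1$ in $T2$, then $T0$ is inhabited.

\begin{proposition}\label{prop:proper}
In a Boolean elementary topos, the Stone monads are exactly the proper hyperaffine-unary monads.
\end{proposition}

These are proved in appendices \ref{app:decidable} and \ref{app:proper}.

\begin{theorem}\label{thm:boolean}
Over a Boolean Grothendieck topos, the adjunction of theorem~\ref{thm:adjunction} is idempotent. Its fixed points are the proper hyperaffine-unary monads and the ample localic categories, which are therefore dual.
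\end{theorem}

\begin{proof}
Every object is decidable, so every $\LB T$ is ample by proposition~\ref{prop:decidable}, and hence fixed. This is idempotence. A fixed category $C$ is isomorphic to $\LB\Gamma C$, and so is ample. The fixed monads are the images under $\Gamma$ of the fixed categories, and these are identified by theorem~\ref{thm:duality} and proposition~\ref{prop:proper}.
\end{proof}

\begin{remark}\label{rem:set}
Over $\Set$, the only improper monad has $T0=0$ and $TA=1$ otherwise. It is finitary and hyperaffine-unary, but it is not fixed: if $\return0=\return1$ in $\Gamma C(2)$, then $C_0$ is empty and $\Gamma C(0)=1$. So this monad is an exception to the description of the fixed points in \cite[\S6]{GRW}. It is one of the two degenerate theories set aside in \cite{CCV1}.
\end{remark}

\begin{example}
Theorem~\ref{thm:boolean} applies to nominal sets, where choice fails. There locales are needed even for finitary monads. Let $B$ be the Boolean algebra generated by propositions $a<b$, for atoms $a$ and $b$, subject to the axioms of a linear order. Let $X$ be its Stone locale. The monad $H_X$ describes programs that compare finitely many names. It is dual to the non-trivial locale $X$ with only identity arrows. But $X$ has no points, since no linear order on the atoms is finitely supported. So the topological form of the duality, which \cite{GRW} proves for finitary monads on $\Set$, does not extend to all Boolean toposes.
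\end{example}

\subsection{The Boolean Hypothesis is Necessary}

Our counterexamples use categories with a discrete locale of objects. For these, the counit recovers the objects.

\begin{lemma}\label{lem:discrete}
If $C_0$ is a discrete locale $X$, then $(\varepsilon_C)_0\colon X\to\LB_0\Gamma C$ is invertible.
\end{lemma}

\begin{proof}
Let $g=(\id_X,1)\in\Gamma C(X)$. The triangle identity gives $\gen g\circ(\varepsilon_C)_0=\id_X$, so it suffices to show that $\gen g$ is an embedding. Any $p=(h,m)\in\Gamma C(\Omega)$ equals $g\bind\lambda x.\,m\rskip\return h(x)$. Since $\gen{\return\psi}$ is constant, $[m\rskip\return\psi]=m^*\deno\psi=\deno\psi$. By (B1) and (B3), $[p]=\bigvee_x[g\mapsto x]\wedge\deno{h(x)}$. So $\gen g^*$ is surjective.
\end{proof}

\begin{theorem}\label{thm:converse}
For a Grothendieck topos $\cS$, the following are equivalent.
\begin{enumerate}[(i),itemsep=0pt]
\item $\cS$ is Boolean.
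\item $\LB T$ is ample for every monad $T$.
\item Every fixed localic category is ample.
\item Every category internal to $\cS$, regarded as a discrete localic category, is fixed.
\item Over every slice of $\cS$, every proper hyperaffine-unary monad is fixed.
\end{enumerate}
\end{theorem}

\begin{proof}
Condition (i) implies the others by proposition~\ref{prop:decidable}, theorem~\ref{thm:boolean} and example~\ref{ex:szd}, since slices of a Boolean topos are Boolean. Clearly (ii) implies (iii). Recall that $\cS$ is Boolean iff $\{\top\}$ is complemented in $\Omega$.

(iii)$\Rightarrow$(i). Let $C$ have objects $\Omega$ and only identity arrows. Then $M_C=1$, so $C$ is fixed by lemma~\ref{lem:discrete}. If $C$ is ample, then $\{\top\}$ is a union of complemented subsets. One of these contains $\top$, and so equals $\{\top\}$.

(iv)$\Rightarrow$(i). Let $C$ have objects $\Omega$ and arrows $\Omega+1$, consisting of the identities and one further idempotent $z$ on the object $\top$. The arrows of a behaviour category are covered by global sections. So if $C$ is fixed, there is a section $m$ with $m(\top)=z$. Then $\{\top\}$ is the inverse image under $m$ of the summand $1$, and is complemented.

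(v)$\Rightarrow$(i). Work in the slice over $\{\psi\in\Omega\mid\neg\neg\psi\}$, with its generic subterminal $U$ satisfying $\neg\neg U$. Let $QA$ be the quotient of $A$ by the relation $\neg\neg(a=a')$. Equality in $QA'$ is $\neg\neg$-stable, so every function $A\to QA'$ factors uniquely through $QA$. This makes $Q$ a monad. Its unit is surjective, so it is hyperaffine-unary with $\bar t=t$. It is proper because $Q2=2$.

If $Q$ is fixed then, as $Q1=1$, it is isomorphic to some $H_X$, and so is left exact. Now $U$ is the equalizer of the two maps $1\rightrightarrows1+_U1$, while $Q(1+_U1)=1$ and $QU=U$. Hence $U=1$, which says that $\neg\neg\psi$ implies $\psi$.
\end{proof}

\subsection{Failure of Idempotence}

One might still hope for an idempotent adjunction over every base, with a larger class of fixed categories. A category with at most three objects rules this out.

\begin{theorem}\label{thm:demorgan}
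If the adjunction over $\cS$ is idempotent, then $\neg\psi\vee\neg\neg\psi$ holds for every subterminal object $\psi$. In particular, it is not idempotent over sheaves on the real line.
\end{theorem}

\begin{proof}
Let $X$ be the quotient of $\{x_0,x_1,x_2\}$ in which $x_0=x_1$ iff $\psi$, and $x_1=x_2$ iff $\neg\psi$, while $x_0\ne x_2$. Let $\mathbb Z/2$ act trivially on $X$. For $V\subseteq X$, let $C_V$ be the category of germs for the congruence with $e(0,1)=V$. A section of $C_V$ assigns to each $x$ an element of $\mathbb Z/2$, with $0$ and $1$ identified when $x\in V$. Put
\[W=\{x\mid\exists u\colon X\to\mathbb Z/2.\ u(x)\ne u(x_0)\}.\]
Now $u(x_0)\ne u(x_1)$ implies $\neg\psi$, and $u(x_1)\ne u(x_2)$ implies $\neg\neg\psi$. Conversely, the values $(0,1,1)$ define a function if $\neg\psi$, and $(0,0,1)$ define one if $\neg\neg\psi$. Therefore
\[x_0\notin W,\qquad x_1\in W\iff\neg\psi,\qquad x_2\in W\iff\neg\psi\vee\neg\neg\psi.\]

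Let $C=C_{W\cup\{x_2\}}$. We claim that evaluation at $x_0$ is an isomorphism $M_C\cong\mathbb Z/2$. Let $s$ be a section with $s(x_0)=m$, and let $n$ represent $s(x_1)$. Either $n=m$, or $n\ne m$, in which case $\neg\psi$ holds and $x_1\in W$. In both cases $s$ agrees with $\hat m$ at $x_1$. It does so trivially at $x_2$. Hence $s=\hat m$.

Put $T=\Gamma C$, and identify $\LB_0T$ with $X$ by lemma~\ref{lem:discrete}. The action of $T1=\mathbb Z/2$ is then trivial. For $t=(h,m)\in TA$ and $u\colon A\to\mathbb Z/2$, evaluation at $x_0$ gives $t\bind u=m+uh(x_0)$. So (B4) says that
\[x\in e\bigl(m+uh(x_0),\ m+uh(x)\bigr)\qquad\text{for all }x,\ m,\ h,\ u,\]
which means $W\subseteq e(0,1)$. Hence $\LB T\cong C_W$.

The values $(0,0,1)$ define a section $s$ of $C_W$, because $x_1=x_2$ implies $x_2\in W$. If the adjunction is idempotent then $\eta_{\Gamma C}$ is invertible, so $s=\hat m$ for some $m$. Evaluation at $x_0$ gives $m=0$. Evaluation at $x_2$ then gives $x_2\in W$, as required. For the last assertion, take $\psi=(0,\infty)$.
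\end{proof}

\begin{thebibliography}{99}
\bibitem{Aguiar} M.~Aguiar, \emph{Internal Categories and Quantum Groups}, PhD thesis, Cornell University, 1997.
\bibitem{Bergman} G.~M.~Bergman, Actions of Boolean rings on sets, \emph{Algebra Universalis} 28 (1991).
\bibitem{Clarke} B.~Clarke, Internal lenses as functors and cofunctors, \emph{EPTCS} 323 (2020).
\bibitem{CG} R.~Cockett and R.~Garner, Generalising the \'etale groupoid--complete pseudogroup correspondence, \emph{Adv. Math.} 392 (2021).
\bibitem{FS} M.~P.~Fourman and D.~S.~Scott, Sheaves and logic, in \emph{Applications of Sheaves}, Lecture Notes in Math. 753, Springer, 1979.
\bibitem{Cosem} R.~Garner, The costructure--cosemantics adjunction for comodels for computational effects, arXiv:2011.14520.
\bibitem{CCV1} R.~Garner, Cartesian closed varieties I: the classification theorem, arXiv:2302.04402.
\bibitem{CCV2} R.~Garner, Cartesian closed varieties II: links to algebra and self-similarity, arXiv:2302.04403.
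\bibitem{GRW} R.~Garner, A.~Renata and N.~Wu, Stone duality for monads, MFPS 2026, arXiv:2603.25710.
\bibitem{Hyland} J.~M.~E.~Hyland, Function spaces in the category of locales, in \emph{Continuous Lattices}, Lecture Notes in Math. 871, Springer, 1981.
\bibitem{Stone} P.~T.~Johnstone, \emph{Stone Spaces}, Cambridge University Press, 1982.
\bibitem{Collapsed} P.~T.~Johnstone, Collapsed toposes and cartesian closed varieties, \emph{J. Algebra} 129 (1990).
\bibitem{Cartesian} P.~T.~Johnstone, Cartesian monads on toposes, \emph{J. Pure Appl. Algebra} 116 (1997).
\bibitem{Elephant} P.~T.~Johnstone, \emph{Sketches of an Elephant}, Oxford University Press, 2002.
\bibitem{JT} A.~Joyal and M.~Tierney, An extension of the Galois theory of Grothendieck, \emph{Mem. Amer. Math. Soc.} 309 (1984).
\bibitem{KRU} S.~Katsumata, E.~Rivas and T.~Uustalu, Interaction laws of monads and comonads, LICS 2020.
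\bibitem{Lawson} M.~V.~Lawson, Finitary Cartesian closed varieties and semigroup actions, arXiv:2602.19904.
\bibitem{Moggi} E.~Moggi, Notions of computation and monads, \emph{Inform. and Comput.} 93 (1991).
\bibitem{Paterson} A.~L.~T.~Paterson, \emph{Groupoids, Inverse Semigroups, and their Operator Algebras}, Birkh\"auser, 1999.
\bibitem{Pitts} A.~M.~Pitts, \emph{Nominal Sets}, Cambridge University Press, 2013.
\bibitem{PP} G.~Plotkin and J.~Power, Notions of computation determine monads, FoSSaCS 2002.
\end{thebibliography}

\appendix
\section{Omitted Proofs}

\subsection{Proof of lemma \ref{lem:germs}}\label{app:germs}

(i) By (C1) and (E1), there is a unique $\tau\colon E(N,e)\to X$ with $\tau\hat m=(-\cdot m)$. The identity map is $\hat1$. By (E2), the locale of composable pairs is covered by the open embeddings $x\mapsto(\hat m(x),\hat n(x\cdot m))$. Those indexed by $(m,n)$ and $(m',n')$ meet on $e(m,m')\wedge m^*e(n,n')$. So by (C2), the maps $\widehat{mn}$ glue to a composition. On these covers, and the analogous cover of composable triples, the category axioms are the axioms for a monoid and its action.

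(ii) Put $f=F_0$. By (E2) and (E1), a map $F_1$ amounts to a family of maps $\theta m\colon D_0\to D_1$ with $f^*e(m,n)\le\deno{\theta m=\theta n}$, where $(\theta m)(y)=F_1(y,\hat m(fy))$. The four retrofunctor axioms can be checked on covers. They say respectively that $\theta m$ is a section, that $f(y\cdot\theta m)=f(y)\cdot m$, that $\theta1=1$, and that $\theta(mn)=\theta m\,\theta n$.

(iii) Both functions are equalities, since $f_*$ preserves meets, and both satisfy (C1). On $a(m,m')\wedge m^*a(n,n')$ we have $x\cdot m\cdot n=x\cdot m\cdot n'=x\cdot m'\cdot n'$, which is (C2) for $a$. For the kernel $k$, equivariance gives
\[f^*\bigl(k(m,m')\wedge m^*k(n,n')\bigr)\le\deno{\theta m=\theta m'}\wedge(\theta m)^*\deno{\theta n=\theta n'}\le\deno{\theta(mn)=\theta(m'n')}.\]
Together with (C2) for $a$, this gives (C2) for $k$. Each axiom passes to inhabited meets by monotonicity. \qed

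\subsection{Proof of corollary \ref{cor:comodels}}\label{app:comodels}

Put $C=\LB T$. A right action of $C$ on $W$ consists of a map $f\colon W\to C_0$ and a map $W\times_{C_0}C_1\to W$, written $(w,g)\mapsto w\cdot g$, such that $f(w\cdot g)=\tau g$, $w\cdot\id=w$ and $w\cdot(g;g')=(w\cdot g)\cdot g'$. This is precisely a retrofunctor $\nabla W\rightsquigarrow C$. By theorem~\ref{thm:adjunction}, actions on $W$ correspond to comodel structures, with $t$ interpreted as
\[w\mapsto\bigl(\gen t(fw),\ w\cdot\widehat{|t|}(fw)\bigr).\]
The opens $[t\mapsto a]$ generate $\cO C_0$, and the sections $\hat m$ cover $C_1$. Hence a map of locales is a comodel map iff it is a map of actions. The terminal action is $C_0$.

A local homeomorphism into $C_0$ is a discrete locale in the topos of sheaves on $C_0$. It is therefore locally compact, and so exponentiable \cite{Hyland}, \cite[C4.1]{Elephant}. Thus we may form $RY=\Pi_\sigma(C_1\times Y)$ for any locale $Y$. Its points are pairs $(x,k)$, where $x\in C_0$ and $k$ maps the arrows leaving $x$ to $Y$. It carries the action $(x,k)\cdot g=(\tau g,k(g;-))$. If $W$ is an action, each map $j\colon W\to Y$ lifts uniquely along $(x,k)\mapsto k(\id)$ to a map of actions, namely $w\mapsto(fw,\lambda g.\,j(w\cdot g))$. So the forgetful functor has the right adjoint $R$. It also creates equalizers, and so is comonadic by Beck's theorem. \qed

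\subsection{Proof of lemma \ref{lem:hu}}\label{app:hu}

(i) The condition $|t|=1$ holds for $\return a$ and is preserved by $\bind$. If $|t|=1$, then $t=\bar t\bind\return=\bar t$ is hyperaffine.

For $h\in HA$ and $k\in HA'$, let $w\in H(A\times A')$ run $h$ and then $k$, and return both results. Consider running $w$ twice, and keeping only the first result of $k$ and the second result of $h$. This equals $w$, because $w$ is hyperaffine. On discarding the two unused runs, it also equals running $k$ and then $h$. So $H$ is commutative.

The two projections of $w$ are $h$ and $k$. Conversely, pairing the projections of any $v\in H(A\times A')$ runs $v$ twice and keeps one coordinate from each run, which gives $v$. Together with $H1=1$, this shows that finite products are preserved.

(ii) We have $|h\otimes m|=m$. So the existence and uniqueness of $\bar t$ say that $\otimes$ is bijective. For $g\in HI$, commuting the second run of $g$ past $h_i$ and merging it with the first gives
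\begin{align*}
(g\bind\lambda i.\,h_i)\otimes(g\bind\lambda j.\,m_j)
&=g\bind\lambda i.\,h_i\bind\lambda a.\,g\bind\lambda j.\,m_j\rskip\return a\\
&=g\bind\lambda i.\,(h_i\otimes m_i).
\end{align*}

(iii) Since $|m\rskip h|=m$, we have $m\rskip h={}^mh\otimes m$ for a unique ${}^mh$. Binding with $\lambda a.\,n\rskip\return a$ gives $m\rskip(h\otimes n)={}^mh\otimes mn$, and the two action laws follow. Clearly ${}^m(\return a)=\return a$. By (ii),
\[m\rskip(h\bind k)={}^mh\bind\lambda a.\,({}^mk_a\otimes m)=({}^mh\bind\lambda a.\,{}^mk_a)\otimes m,\]
so $\bind$ is preserved. \qed

\subsection{Proof of lemma \ref{lem:patch}}\label{app:patch}

Let $H_P=\{h\in HB\mid H\chi_P(h)=\return\top\}$. This is a subalgebra containing $p$, and containing $\return b$ for each $b\in P$. Let $N\subseteq\tilde N$ be the partial map classifier, with characteristic map $d\colon\tilde N\to\Omega$. A function $u\colon P\to N$ corresponds to $\tilde u\colon B\to\tilde N$ with $d\tilde u=\chi_P$. For $h\in H_P$, left exactness shows that $H\tilde u(h)$ lies in $HN\subseteq H\tilde N$. Define $h\app u=\alpha(H\tilde u(h))$. This is a homomorphism in $h$, and it sends $\return b$ to $u(b)$ for $b\in P$.

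Suppose $u$ is the restriction of $v\colon B\to N$. Then $\tilde u=r\circ(v,\chi_P)$, where $r(n,\psi)$ is the partial element $n$ with domain $\psi$. As $H$ preserves products, $H\tilde u(h)=Hr(Hv(h),\return\top)=Hv(h)$. So $h\app u=h\app v$. In particular, $p\app v$ depends only on the restriction of $v$ to $P$.

The computations $p\bind\lambda b.\,b\bind\lambda i.\return(b,i)$ and $p\bind\lambda b.\return(b,1)$ have the same two projections, by \eqref{eq:selector}. So they are equal, and for all $v,w\colon B\to N$ we obtain
\begin{equation}\label{eq:true}
p\app\lambda b.\,b(v(b),w(b))=p\app v.
\end{equation}

(i) Let $b\in P$. By commutativity and \eqref{eq:true},
\[b(\return b,p)=p\bind\lambda c.\,b(\return b,\return c)=p\bind\lambda c.\,(c\wedge b)(\return b,\return c).\]
For $c\in P$, either $c=b$ or $c\wedge b=\bot$. In both cases the last function takes the value $\return c$. So the right side is $p$, and $\return b\equiv_bp$. Now apply the homomorphism $(-)\app u$.

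(ii) By \eqref{eq:true}, $c(m,n)=p\app\lambda b.\,c(m,n)=p\app\lambda b.\,(b\wedge c)(m,n)$. On $P$ the last function is constantly $n$. So $c(m,n)=n$. \qed

\subsection{Proof of proposition \ref{prop:rep}}\label{app:rep}

(i) By lemma~\ref{lem:patch}(ii), each $e_N(m,n)$ is a $\cJ$-ideal. Since meets of $\cJ$-ideals are intersections, $e_N$ is an equality. If $\hat m=\hat n$, then $m\equiv_\top n$ and so $m=n$.

Let $s$ be a section, and put $s_m=\deno{s=\hat m}$. These $\cJ$-ideals cover $X$, and satisfy $s_m\wedge s_n\le e_N(m,n)$ and $s_m\wedge e_N(m,n)\le s_n$. We must find $m$ with $\top\in s_m$.

First suppose that $N$ has an element $m_0$. It suffices to show that $I=\bigcup_ms_m$ is a $\cJ$-ideal, for it is then the join of the $s_m$, and so contains $\top$. It is downward closed and contains $\bot$. If $b\in s_m$ and $c\in s_n$, then $b$ and $c\wedge\neg b$ both lie in $s_{b(m,n)}$, so $b\vee c\in I$.

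For each $b\in I$ there is a \emph{unique} $m_b$ with $b\in s_{m_b}$ and $m_b\equiv_{\neg b}m_0$. For existence, take $b(m,m_0)$ where $b\in s_m$. For uniqueness, note that two such elements are related by both $\equiv_b$ and $\equiv_{\neg b}$. Now let $P$ have selector $p$, and suppose $c\wedge b\in I$ for all $b\in P$. Put $l=p\app\lambda b.\,m_{c\wedge b}$. By lemma~\ref{lem:patch}(i), $c\wedge b\in s_l$ for all $b\in P$. Hence $c\in s_l\subseteq I$.

It remains to deduce from the existence of $s$ that $N$ is inhabited. Let $\psi$ be the truth value of that statement. The $s_m$ cover $X$, so
\[\top=\deno\psi\le e_{H\Omega}(\return\psi,\return\top).\]
Thus $\return\psi=\return\top$. This says that $P=\{\top\mid\psi\}\subseteq B$ is a partition with selector $\return\top$. If $P$ has an element then $\psi$ holds, and by the first case there is a unique $m$ with $s=\hat m$. This defines a function $P\to N$. Applying the selector to it gives an element of $N$.

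(ii) We first show that $e_{HA}(\return a,\return a')=\deno{a=a'}$. The inequality $\ge$ is clear. Suppose $\return a\equiv_b\return a'$, and put
\[P=\{\neg b\}\cup\{b\mid a=a'\},\qquad p=b(\return b,\return\neg b).\]
Members of $P$ are equal or disjoint, and $p\bind\lambda c.\,c=b(b,\neg b)=\top$. Define $g\colon A\to\Omega$ by $g(x)=(x=a)\vee(b\in P)$. Then $g(a)=\top$ and $g(a')=(b\in P)$. Applying $Hg$ gives $\return(b\in P)\equiv_b\return\top$, so
\[H\chi_P(p)=b(\return(b\in P),\return\top)=\return\top.\]
Thus $P\in\cJ$. Meeting the relation $\bigvee P=\top$ with $\gen b$ gives $\gen b\le\deno{a=a'}$, as required.

Next, consider the $h\in HA$ for which $\bigvee_ae_{HA}(h,\return a)=\top$. They include every $\return a$. They are closed under $b(-,-)$, and under $p\app(-)$ by lemma~\ref{lem:patch}(i). Since $H$ is generated by partitions, they exhaust $HA$. So the sections $\widehat{\return a}$ cover $E(HA,e_{HA})$. By (E3) and the previous paragraph, this locale is $A\times X$. Now (i) gives a bijection $HA\cong H_XA$ with $[h=a]=e_{HA}(h,\return a)$.

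For $u\colon A\to N$, the homomorphism $(-)\app u$ preserves each $\equiv_b$. Hence $[h=a]\le e_N(h\app u,u(a))$. Taking $N=HA'$ shows that the bijections preserve $\bind$, and they clearly preserve $\return$.

(iii) By (ii), $b\mapsto[b=1]$ is an isomorphism $B\cong\fB X$. We have $[b=1]=\{c\mid c(b,\top)=\top\}=\{c\mid c\le b\}=\gen b$. Each $P\in\cJ$ becomes a partition of $X$. So $\cO X$ is presented by $\fB X$ and the relations $\bigvee P=\top$ for some of its partitions. The remaining partitions also have join $\top$, so adding their relations changes nothing. \qed

\subsection{Proof that the monad of an ample category is a Stone monad}\label{app:stone}

Let $C$ be ample, and put $X=C_0$. The computations of $\Gamma C$ with effect $1$ are the pairs $(h,1)$. They are hyperaffine, and $(h,1)\bind\lambda a.\,m\rskip\return a=(h,m)$. So $\Gamma C$ is hyperaffine-unary, with left exact hyperaffine part $H_X$. By \eqref{eq:selector}, every partition of $X$ is a partition of $H_X$. In $H_XA$, the relation $\equiv_b$ is agreement on the open $b$.

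Let $S\subseteq H_XA$ contain the constants and be closed under the operations of definition~\ref{def:stone}. Let $h\in H_XA$. First suppose that $A$ has an element $a_0$. Put $h_b=b(h,\return a_0)$ and $I=\{b\mid h_b\in S\}$. For any partition $P$ of $X$ with selector $p$, we have
\[h_\bot=\return a_0,\qquad h_{c\wedge b}=c(h_b,\return a_0),\qquad h_{b\vee c}=b(h_b,h_c),\qquad h_c=p\app\lambda b.\,h_{c\wedge b}.\]
So $I$ is a $\cJ$-ideal. If $b\le[h=a]$, then $h_b=b(\return a,\return a_0)\in S$. Hence $I$ has join $\top$. By strong zero-dimensionality $\top\in I$, that is, $h\in S$.

In general, let $\psi$ be the truth value of ``$A$ is inhabited''. The opens $[h=a]$ cover $X$, so $P=\{\top\mid\psi\}$ is a partition of $X$. By the first case, the function on $P$ with constant value $h$ lands in $S$. Applying the selector to it gives $h\in S$. \qed

\subsection{Proof of proposition \ref{prop:decidable}}\label{app:decidable}

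Put $X=\LB_0T$ and $L=\Idl_\cJ\fB X$, where $\cJ$ is the set of partitions of $X$. We must invert the join map $q^*\colon L\to\cO X$. Its right adjoint is $q_*U=\{b\mid b\le U\}$. Call a family of opens $(U_a)$ \emph{good} if $\bigvee_aq_*U_a=\top$ in $L$.

Each $m^*$ preserves complemented opens and partitions. It therefore induces a frame endomorphism of $L$, which sends $q_*U$ below $q_*m^*U$. So $m^*$ preserves good families.

Call $t\in TA$ good if the family $([t\mapsto a])_a$ is good. Each $\return a$ is good. If $t$ and all $u(a)$ are good, then \eqref{eq:bind} gives
\[\bigvee_{a'}q_*[t\bind u\mapsto a']\ \ge\ \bigvee_a\Bigl(q_*[t\mapsto a]\wedge\bigvee_{a'}q_*|t|^*[u(a)\mapsto a']\Bigr)=\top.\]
So the good computations form a submonad. If $I$ is decidable and $t\in TI$, then the opens $[t\mapsto i]$ form a partition by (B1), so $t$ is good. Hence every computation is good.

If $b\le\deno\psi$ in $\cO X$, then $\{\neg b\}\cup\{b\mid\psi\}$ is a partition, so $\gen b\le\deno\psi$ in $L$. Thus $q_*\deno\psi\le\deno\psi$. As $q_*$ preserves meets and every computation is good, the assignment $[p]\mapsto q_*[p]$ respects (B1)--(B3). It therefore defines a frame map $r\colon\cO X\to L$.

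For $p\in T\Omega$, the opens $q^*q_*[p\mapsto\psi]\le[p\mapsto\psi]$ cover $X$, because $p$ is good. By \eqref{eq:compare}, $q^*q_*[p]=[p]$. So $q^*r=\id$, and hence $r\le q_*$. For complemented $b$ this gives $r(b)\le\gen b$ and $r(\neg b)\le\gen{\neg b}$, which forces $r(b)=\gen b$. Thus $rq^*=\id$ as well, and $X$ is strongly zero-dimensional.

The source map of $\LB T$ is a local homeomorphism by construction, so $\LB T$ is ample. The last assertion follows from theorems \ref{thm:adjunction} and \ref{thm:duality}. \qed

\subsection{Proof of proposition \ref{prop:proper}}\label{app:proper}

A Stone monad is proper, because $H$ preserves the equalizer $0\to1\rightrightarrows2$. Conversely, let $T$ be proper and hyperaffine-unary. We may now use excluded middle, and identify $\Omega$ with $2$.

\emph{Left exactness.} We know that $H$ preserves finite products. An equalizer is a pullback of a diagonal, and both are pullbacks of $\top\colon1\to\Omega$. By the pasting lemma, it suffices to show that $H$ preserves pullbacks of $\top$. So let $i\colon A'\rightarrowtail A$ have characteristic map $\chi$. We must show that $Hi$ is a bijection from $HA'$ onto
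\[S=\{h\in HA\mid H\chi(h)=\return1\}.\]

Suppose $A'$ has an element $a_0$. Sending the complement of $A'$ to $a_0$ gives a retraction $r$ of $i$, so $Hi$ is injective. If $h\in S$, then $H(\id,\chi)(h)=H(\id,1)(h)$ in $H(A\times2)$, as both have the same projections. Applying the function with $(a,1)\mapsto a$ and $(a,0)\mapsto a_0$ gives $H(ir)(h)=h$.

Suppose instead that $A'$ is empty. Then $HA'\cong H0$ and $S=\{h\mid\return0=\return1\}$. Any $z\in H0$ gives $\return0=z\rskip\return0=z\rskip\return1=\return1$. So if $\return0\ne\return1$, both sets are empty. If $\return0=\return1$, then any two computations of the same type are equal. By properness $H0=T0$ is inhabited, and hence so is $HA$. Both sets are then singletons.

\emph{Generation by partitions.} Let $h\in HA$, and put $b_a=H\chi_{\{a\}}(h)\in B$. These elements are disjoint for distinct $a$. Since $h$ is hyperaffine, $h\equiv_{b_a}\return a$ and $h\bind\lambda a.\,b_a=\return1$. So $P=\{b_a\mid a\in A\}$ is a partition with selector $p=h\bind\lambda a.\return b_a$.

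If $A$ has an element $a_0$, define $u\colon P\to HA$ by $u(b)=\return a$ if $b=b_a\ne\bot$, and $u(b)=\return a_0$ if $b=\bot$. If $A$ is empty, let $u$ be the empty function. In both cases $p\app u\equiv_bu(b)\equiv_bh$ for all $b\in P$. By lemma~\ref{lem:patch}(ii), $h=p\app u$. \qed

\end{document}
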